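\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\wb}{\mathrm{wb}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Cohomology monoids of countable groups]{The cohomology monoids of countable groups}
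\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Patchkoria's cohomology monoids $H^n(G,K)$ for every countable group $G$, every $G$-semimodule $K$ and every $n\geq 3$. In odd degree, the result is the image of the cohomology of the units of $K$ in the cohomology of its group completion. In even degree, it is the group of weakly bounded classes, that is, the kernel of the comparison map to $\ell^\infty$-cohomology. In degree two, the degree of Schreier extensions, we prove the same formula for finite groups and for finitely generated cancellative coefficients, and we show that it fails in general. In particular, an integral cohomology class of positive even degree of a countable group is represented by a non-negative normalised cocycle if and only if it is weakly bounded.
\end{abstract}

\maketitle

\section{Introduction}

The extensions of a group $G$ by a $G$-module $A$ are classified by $H^2(G,A)$. This classification is useful because the groups $H^n(G,A)$ can be computed: they are derived functors, and any projective resolution may be used in place of the bar resolution \cite{Brown}.

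For monoids, the role of group extensions is played by R\'edei's Schreier extensions \cite{Redei}, and that of modules by semimodules, namely commutative monoids with an action. The cocycle identity still makes sense once its negative terms are moved to the other side, and Patchkoria built two cohomology theories on it. The monoids $\mathcal H^n(M,K)$ of \cite{P77}, also introduced by Haile, Larson and Sweedler \cite{HLS} when $M$ is a group, classify Schreier extensions for $n=2$. Their quotients $H^n(M,K)$ were proposed in \cite{P-I} as a more computable alternative, and were related to extensions in \cite{P-II}. Recently, Ambra, Montoli and Rodelo \cite{AMR} recovered the monoid of Schreier extensions from the fibres of a direction functor, and left open the interpretation of the higher cohomology monoids.

Little is known about what these monoids are, even when $M$ is a group. They are defined by one specific complex, and the usual tools for changing resolution require subtraction. The main computation we know of is Patchkoria's, for finite cyclic groups and cancellative coefficients (\cite{P-I}, recalled in \cite[Section 3]{P-II}). Already for $K=\N$ the problem is a concrete question about ordinary cohomology: which integral classes are represented by a normalised cocycle with no negative values?

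The answer involves a notion from geometric group theory. A class in $H^n(G,\Z)$ is \emph{weakly bounded} if it vanishes in Gersten's $\ell^\infty$-cohomology $H^n(G,\ell^\infty(G,\Z))$; see \cite{Gersten,NR,FS}. In degree two, for finitely generated $G$, these are the classes of the central extensions which are trivial up to quasi-isometry \cite{KL,FS}. In general they are the algebraic counterpart of Gromov's closed forms with a bounded primitive on the universal cover \cite{Gromov}.

In this paper we determine $H^n(G,K)$ for all countable groups $G$, all semimodules $K$, cancellative or not, and all $n\geq 3$. Write $U(K)$ for the group of invertible elements of $K$, $K^{\gp}$ for its group completion, and $\ell^\infty(G,K)$ for the semimodule of maps $G\to K$ whose values are all summands of a single element. We prove (Theorems~\ref{thm:odd} and~\ref{thm:even}) that
\[
H^n(G,K)\cong
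\begin{cases}
\Img\big(H^n(G,U(K))\to H^n(G,K^{\gp})\big) & \text{if $n$ is odd,}\\[3pt]
\Ker\big(H^n(G,K^{\gp})\to H^n(G,\ell^\infty(G,K)^{\gp})\big) & \text{if $n$ is even.}
\end{cases}
\]
Only ordinary cohomology groups appear on the right. For finite $G$ the kernel is the whole of $H^n(G,K^{\gp})$, which extends Patchkoria's computation to all finite groups and all coefficients. For infinite $G$ it depends on the large-scale geometry of the group. For instance, if $G$ is the fundamental group of a closed oriented aspherical manifold of even dimension $n>0$, then $H^n(G,\N)$ is $0$ when $G$ is amenable and $\Z$ when it is not.

The odd case and one inclusion in the even case come from a single combinatorial lemma. The main work is to make a weakly bounded cocycle non-negative. We first replace it by a cocycle which is bounded in each variable separately. We then dominate the latter by a non-negative coboundary, assembled from cup products of elementary cochains, one family for each scale of a metric on $G$. Both steps need $n>2$, and for $n=2$ the formula is in fact false in general (Proposition~\ref{prop:counter}). It does hold in degree two for finite groups and for large classes of coefficients, including $\N$ (Theorem~\ref{thm:two}), and it then says which group extensions contain a Schreier extension. An appendix treats the opposite extreme of monoids with finite factorisations, where no boundedness condition arises. We do not know whether countability is needed in the formula above, and we determine the finer monoids $\mathcal H^n(G,K)$ only for odd $n$.

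\section{Definition and first properties of the cohomology monoids}
\label{sec:def}

Let $M$ be a multiplicative monoid. An \emph{$M$-semimodule} is an additive commutative monoid $K$ on which $M$ acts by endomorphisms. We denote by $\gamma\colon K\to K^{\gp}$ the group completion, so that $\gamma(a)=\gamma(b)$ if and only if $a+z=b+z$ for some $z\in K$. Choosing such elements coordinate by coordinate, one sees that group completion commutes with arbitrary products.

We write $a\leq b$ when $b=a+c$ for some $c\in K$, and we compare $K$-valued maps pointwise. A subset of $K$ is \emph{bounded} if it has an upper bound for this preorder. Finite unions, finite sums and images under the action of bounded sets are bounded.

Let $C^n(M,K)$ be the monoid of \emph{normalised} cochains, that is, of maps $f\colon M^n\to K$ which vanish whenever an argument is $1$. Put
\[
d^if(g_1,\dots,g_{n+1})=
\begin{cases}
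g_1f(g_2,\dots,g_{n+1}) & i=0,\\
f(g_1,\dots,g_ig_{i+1},\dots,g_{n+1}) & 1\leq i\leq n,\\
f(g_1,\dots,g_n) & i=n+1.
\end{cases}
\]
On tuples not containing $1$, define $d_+f=\sum_{i\text{ even}}d^if$ and $d_-f=\sum_{i\text{ odd}}d^if$. On the other tuples these two sums are automatically equal, and $d_+f$, $d_-f$ are defined to be $0$. One has $d_+d_++d_-d_-=d_+d_-+d_-d_+$, and for modules $\delta=d_+-d_-$ is the usual coboundary.

\begin{definition}[{\cite{P77,P-I}; see \cite[Section 3]{P-II}}]
Let $Z^n(M,K)$ be the monoid of those $f\in C^n(M,K)$ with $d_+f=d_-f$. The \emph{cohomology monoid} $H^n(M,K)$ is the quotient of $Z^n(M,K)$ in which $f$ and $f'$ are identified when
\[
f+d_+u+d_-v=f'+d_+v+d_-u\quad\text{for some }u,v\in C^{n-1}(M,K).
\]
The monoid $\mathcal H^n(M,K)$ is the quotient in which they are identified when $f=f'+\delta u$ for some $u\in C^{n-1}(M,U(K))$.
\end{definition}

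(In \cite{P-II} the names $d_+$ and $d_-$ are exchanged in even degrees, which does not affect these definitions.) There are natural homomorphisms
\[
\mathcal H^n(M,K)\longrightarrow H^n(M,K)\xrightarrow{\ \gamma_*\ }H^n(M,K^{\gp}),
\]
the first of which is surjective.

\begin{remark}
The first map need not be injective, even for $n=2$ and cancellative $K$. For the group $\{1,t\}$ of order two, a $2$-cocycle with values in $\N$ is an arbitrary number $f(t,t)$, and one finds $\mathcal H^2=\N$ and $H^2=\Z/2\Z$. Thus the monoid of isomorphism classes of Schreier extensions, which is $\mathcal H^2$, only surjects onto $H^2$; the isomorphism with $H^2$ stated at the end of \cite[Section 7]{AMR} should be amended accordingly.
\end{remark}

The second map, on the other hand, is injective in great generality. The cancellative case of the next lemma is in \cite[Section 3]{P-II}.

\begin{lemma}
\label{lem:inj}
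The map $\gamma_*$ is injective in degree $n\geq1$ if $K$ is cancellative, and also if for every $z\in C^n(M,K)$ there is $t\in C^{n-1}(M,K)$ with $z\leq d_+t+d_-t$.
\end{lemma}

\begin{proof}
If $\gamma_*[f]=\gamma_*[f']$, then $f+d_+u+d_-v+z=f'+d_+v+d_-u+z$ for some $K$-valued cochains $u,v,z$. In the first case we cancel $z$. In the second we may enlarge $z$ to $d_+t+d_-t$, and then $u+t$ and $v+t$ show that $[f]=[f']$.
\end{proof}

\begin{proposition}
\label{prop:inj}
Let $M$ be a countable monoid and $K$ any $M$-semimodule. Then $\gamma_*$ is injective for $n\geq3$. If $M$ is a countable group, it is injective for $n=2$ as well.
\end{proposition}

\begin{proof}
Fix an injection $\nu\colon M\to\N$, and call \emph{weight} of a tuple the largest value of $\nu$ on its entries. Let $n\geq3$ and $z\in C^n(M,K)$. For an $(n-1)$-tuple $h$ not containing $1$, put
\[
t(h)=\sum_g\big(z(g)+g_2z(g)\big),
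\]
where $g=(g_1,\dots,g_n)$ runs over the finitely many tuples whose weight is at most that of $h$. Now let $g$ be an $n$-tuple not containing $1$. If $(g_1,\dots,g_{n-1})$ has the same weight as $g$, then $z(g)\leq d^nt(g)$. Otherwise the weight of $g$ is $\nu(g_n)$. In that case $z(g)\leq d^1t(g)$ if $g_1g_2\neq1$, while $z(g)=g_1g_2z(g)\leq d^0t(g)$ if $g_1g_2=1$. So Lemma~\ref{lem:inj} applies. For a group and $n=2$, replace $g_2z(g)$ by $g_1^{-1}z(g)$ in the definition of $t$; then $z\leq d^0t+d^2t$.
\end{proof}

It remains to find the image of $\gamma_*$. Call a cocycle $P\in Z^n(M,K)$ \emph{null} if $\gamma_*[P]=0$. Every class in $H^n(M,K^{\gp})$ is of the form $[\gamma u-\gamma v]$, where $u,v\in C^n(M,K)$ and
\begin{equation}
\label{eq:uvw}
d_+u+d_-v+w=d_-u+d_+v+w
\end{equation}
for some $w\in C^{n+1}(M,K)$. A large enough null cocycle absorbs both $v$ and $w$:

\begin{lemma}
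\label{lem:absorb}
Suppose that \eqref{eq:uvw} holds, and put $w'=w+d_+v+d_-v$. If there is a null cocycle $P$ with $v\leq P$ and $w'\leq d_+P$, then $[\gamma u-\gamma v]$ is in the image of $\gamma_*$.
\end{lemma}

\begin{proof}
Write $P=v+v'$. Adding the equality $d_+P=d_-P$ to \eqref{eq:uvw} gives
\[
d_+(u+v')+w'=d_-(u+v')+w'.
\]
Since $w'$ is a summand of $d_+P=d_-P$, the cochain $f=u+v'+P$ is a cocycle. Moreover $\gamma f=\gamma u-\gamma v+2\gamma P$, and $\gamma P$ is a coboundary.
\end{proof}

\section{Cocycles of a group with values in a semimodule}
\label{sec:cocycles}

From now on $G$ is a group and $K$ is a $G$-semimodule. A \emph{$p$-simplex} is a tuple $\sigma=(x_0,\dots,x_p)\in G^{p+1}$, and its face $\partial_i\sigma$ is obtained by omitting $x_i$. We call the vertex $x_i$ and the face $\partial_i\sigma$ \emph{even} or \emph{odd} according to the parity of $i$. The simplex is \emph{degenerate} if $x_i=x_{i+1}$ for some $i$.

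The usual substitution $c(x_0,\dots,x_n)=x_0f(x_0^{-1}x_1,\dots,x_{n-1}^{-1}x_n)$ identifies $C^n(G,K)$ with the monoid of equivariant maps $c\colon G^{n+1}\to K$ which vanish on degenerate simplices. Then $d^ic=c\circ\partial_i$, and $c$ is a cocycle if and only if
\begin{equation}
\label{eq:cocycle}
\sum_{i\text{ even}}c(\partial_i\tau)=\sum_{i\text{ odd}}c(\partial_i\tau)
\end{equation}
for every $(n+1)$-simplex $\tau$, degenerate or not.

\begin{lemma}
\label{lem:comb}
Let $m$ be odd, and let $\Sigma$ be a set of $m$-simplices containing the degenerate ones. Suppose that, whenever all the odd faces of an $(m+1)$-simplex are in $\Sigma$, so are all its even faces. Then $\Sigma$ contains every $m$-simplex.
\end{lemma}

\begin{proof}
Write $m=2k-1$. For $1\leq j\leq k$, let $X_j$ be the set of $m$-simplices with $x_0=x_2=\dots=x_{2j-2}$, so that $X_1$ is the set of all $m$-simplices. We prove that $X_j\subseteq\Sigma$ by descending induction on $j$. A simplex $\sigma\in X_j$ is the even face $\partial_{2j}\tau$ of
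\[
\tau=(x_0,\dots,x_{2j-1},x_0,x_{2j},\dots,x_m).
\]
The odd faces $\partial_i\tau$ with $i<2j$ are degenerate, because both neighbours of the omitted vertex equal $x_0$. If $j=k$ there are no other odd faces, and if $j<k$ the others lie in $X_{j+1}$. Hence $\sigma\in\Sigma$.
\end{proof}

\begin{theorem}
\label{thm:odd}
Let $n$ be odd. Then $Z^n(G,K)=Z^n(G,U(K))$, and consequently $\mathcal H^n(G,K)=H^n(G,U(K))$. If $G$ is countable and $n\geq3$, or if $K$ is cancellative, then $\gamma_*$ induces an isomorphism
\[
H^n(G,K)\cong\Img\big(H^n(G,U(K))\to H^n(G,K^{\gp})\big).
\]
\end{theorem}

\begin{proof}
A finite sum in $K$ is invertible if and only if all its terms are. By \eqref{eq:cocycle}, the set of simplices on which a given cocycle is invertible therefore satisfies the hypotheses of Lemma~\ref{lem:comb}. This proves the first assertion. The second follows from Lemma~\ref{lem:inj} and Proposition~\ref{prop:inj}.
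\end{proof}

In even degree the same lemma yields boundedness instead of invertibility. Let $\ell^\infty(G,K)$ be the semimodule of maps $\phi\colon G\to K$ with bounded image, with the action $(g\phi)(x)=g\phi(g^{-1}x)$. The constant maps give a homomorphism of $G$-modules $\iota\colon K^{\gp}\to\ell^\infty(G,K)^{\gp}$.

\begin{definition}
The group of \emph{weakly bounded classes} relative to $K$ is
\[
H^n_{\wb}(G,K)=\Ker\big(\iota_*\colon H^n(G,K^{\gp})\to H^n(G,\ell^\infty(G,K)^{\gp})\big).
\]
\end{definition}

For $K=\N$ or $K=\R_{\geq0}$ with the trivial action, $\ell^\infty(G,K)^{\gp}$ is the usual module of bounded integer or real functions. In these cases, for $n\geq2$, a class lies in the kernel if and only if it has an inhomogeneous representative which is bounded in its first variable when the others are fixed \cite[Proposition 3.1]{FS}. So our terminology agrees with the established one.

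\begin{proposition}
\label{prop:necessary}
Let $n\geq2$ be even and $c\in Z^n(G,K)$. For every $(n-1)$-simplex $\sigma$, the map $b(\sigma)\colon x\mapsto c(\sigma,x)$ is bounded. The image of $\gamma_*$ is contained in $H^n_{\wb}(G,K)$.
\end{proposition}

\begin{proof}
For an $n$-simplex $\tau$, the identities \eqref{eq:cocycle} at the simplices $(\tau,x)$ say that
\[
\sum_{i\text{ even}}b(\partial_i\tau)=\sum_{i\text{ odd}}b(\partial_i\tau)+c(\tau),
\]
where $c(\tau)$ is regarded as a constant map. So Lemma~\ref{lem:comb} applies to the set of those $\sigma$ for which $b(\sigma)$ is bounded. Hence $b\in C^{n-1}(G,\ell^\infty(G,K))$, and the same equality shows that $\iota\gamma c$ is the coboundary of $\gamma b$.
\end{proof}

The next three sections prove the converse for $n\geq4$.

\section{Interlude on separately bounded cochains}
\label{sec:separate}

In Sections~\ref{sec:separate}--\ref{sec:even} the group $G$ is countable. We fix a left-invariant metric $\rho$ on $G$ with integer values, whose closed balls $B(a,r)$ are finite. For example, one can enumerate $G$ and take the word metric in which the $i$-th element has length $i$.

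A \emph{line in direction $i$} in $G^{p+1}$ is a set of simplices obtained by fixing all the vertices except $x_i$. Let $S^p$ be the $G$-semimodule of all maps $G^{p+1}\to K$, not necessarily equivariant, which vanish on degenerate simplices and are bounded on every line. Put $A^p=(S^p)^{\gp}$. Thus $S^0=\ell^\infty(G,K)$, and the invariants $(S^p)^G$ form a submonoid of $C^p(G,K)$. The formulas for $d_+$ and $d_-$ define equivariant homomorphisms $S^p\to S^{p+1}$.

\begin{lemma}
\label{lem:resolution}
The complex of $G$-modules
$0\to K^{\gp}\xrightarrow{\iota}A^0\xrightarrow{\delta}A^1\xrightarrow{\delta}\cdots$
is exact.
\end{lemma}

\begin{proof}
Put $S^{-1}=K$, and in this degree let $d_+$ be the inclusion of the constants and $d_-=0$. For $\phi\in S^p$, define $h\phi\in S^{p-1}$ by $h\phi(\sigma)=\phi(1,\sigma)$. Let $\phi'\in S^p$ agree with $\phi$ where $x_0=1$ and vanish elsewhere. Considering separately the simplices with $x_0=1$ and those with $x_0\neq1$, one finds
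\[
hd_+\phi+\phi'=\phi+d_-h\phi,\qquad hd_-\phi+\phi'=d_+h\phi.
\]
Thus $h$ induces a contracting homotopy on the group completions.
\end{proof}

\begin{lemma}
\label{lem:coinduced}
Let $X$ be a $G$-set, $\mathcal L$ a $G$-stable family of subsets of $X$, and $T$ the semimodule of maps $X\to K$ which are bounded on each member of $\mathcal L$. Suppose that some equivariant map $m\colon X\to G$ takes finitely many values on each member of $\mathcal L$. Then $H^q(G,T^{\gp})=0$ for $q\geq1$, and $(T^{\gp})^G=(T^G)^{\gp}$.
\end{lemma}

\begin{proof}
Let $T_g\subseteq T$ consist of the maps supported on $m^{-1}(g)$. The hypothesis gives $T=\prod_{g\in G}T_g$, and $T_g=gT_1$. Hence $T^{\gp}=\prod_gT_g^{\gp}$ is coinduced from the trivial subgroup, and so it is acyclic by Shapiro's lemma. Projection to the factor $g=1$ identifies both $(T^{\gp})^G$ and $(T^G)^{\gp}$ with $T_1^{\gp}$.
\end{proof}

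\begin{proposition}
\label{prop:acyclic}
In the above notation:
\begin{enumerate}
\item for $p\geq2$, one has $H^q(G,A^p)=0$ for all $q\geq1$, and $(A^p)^G=((S^p)^G)^{\gp}$;
\item $H^q(G,A^1)=0$ for all $q\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We apply Lemma~\ref{lem:coinduced} to the set of non-degenerate $p$-simplices and its intersections with lines. Among the pairs $i<j$ which minimise $\rho(x_i,x_j)$, take the lexicographically first, and put $m(\sigma)=x_i$. Along a line at least two vertices are fixed, at distance $r$ say. Then $m(\sigma)$ is always within distance $r$ of one of the fixed vertices, so it takes finitely many values.

(2) Let $X$ be the set of non-degenerate $1$-simplices and $T$ the semimodule of all maps $X\to K$. Let $L_0$ and $L_1$ consist of the maps which are bounded on the lines in direction $0$ and $1$, respectively. Lemma~\ref{lem:coinduced} applies to $L_0$ with $m=x_1$, and to $L_1$ and $T$ with $m=x_0$. It is therefore enough to show that the sequence of $G$-modules
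\[
0\longrightarrow A^1\longrightarrow L_0^{\gp}\oplus L_1^{\gp}\longrightarrow T^{\gp}\longrightarrow0,
\]
given by the diagonal and the difference, is exact. For this we may forget the action. Choose an injection $\nu\colon G\to\N$, and split $X$ into the parts where $\nu(x_0)<\nu(x_1)$ and where $\nu(x_0)>\nu(x_1)$. The sequence splits accordingly as a direct sum. A line in direction $0$ meets the first part in a finite set. Over that part we thus have $L_0=T$ and $S^1=L_1$, and the sequence is exact. The second part is symmetric.
\end{proof}

\begin{proposition}
\label{prop:separate}
Let $n\geq3$ and $\alpha\in H^n_{\wb}(G,K)$. Then there are $u,v\in(S^n)^G$ and $w\in(S^{n+1})^G$ such that \eqref{eq:uvw} holds and $\alpha=[\gamma u-\gamma v]$.
\end{proposition}

\begin{proof}
Let $N^p$ be the kernel of $\delta\colon A^p\to A^{p+1}$. By Lemma~\ref{lem:resolution} we have $N^0=K^{\gp}$ and short exact sequences $0\to N^p\to A^p\to N^{p+1}\to0$. Consider their connecting homomorphisms
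\[
H^0(G,N^n)\to H^1(G,N^{n-1})\to\dots\to H^{n-1}(G,N^1)\to H^n(G,K^{\gp}).
\]
The image of the last one is $H^n_{\wb}(G,K)$. The others are surjective, since $H^{n-p}(G,A^p)=0$ for $1\leq p\leq n-1$ by Proposition~\ref{prop:acyclic}; the case $p=1$ uses $n\geq3$. So $\alpha$ is the image of some $\xi\in(A^n)^G$ with $\delta\xi=0$.

By Proposition~\ref{prop:acyclic}(1), $\xi$ is the difference of two elements $u,v\in(S^n)^G$. By the same statement in degree $n+1$, the equality $\delta\xi=0$ means that \eqref{eq:uvw} holds for some $w\in(S^{n+1})^G$. Finally, $A^\bullet$ maps to the standard resolution of $K^{\gp}$ by all normalised maps $G^{\bullet+1}\to K^{\gp}$. For that resolution, the composite of the connecting homomorphisms sends an equivariant cocycle to its class, up to sign. By naturality $\alpha=\pm[\gamma u-\gamma v]$, and we exchange $u$ and $v$ if necessary.
\end{proof}

\section{Construction of non-negative coboundaries}
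\label{sec:cover}

Throughout this section we fix $n=2k$ with $k\geq2$, and an integer $R\geq0$. We look for non-negative coboundaries which vanish on the simplices of diameter at most $R$, and which are positive on as many other simplices as possible.

A \emph{scalar $p$-cochain} is a map $G^{p+1}\to\Z$, not necessarily invariant, which vanishes on degenerate simplices. Scalar cochains form a differential graded ring under the cup product
\[
(\phi\psi)(x_0,\dots,x_{p+q})=\phi(x_0,\dots,x_p)\,\psi(x_p,\dots,x_{p+q}).
\]
For $Y\subseteq G$, let $\chi_Y$ be the characteristic function of $Y$. Put $\varepsilon_Y(x,y)=\chi_Y(y)$ for $x\neq y$ and $\varepsilon_Y(x,x)=0$. Our building blocks are the coboundaries
\[
\omega_Y=\delta(-\chi_{G\setminus Y}),\qquad\theta_Y=\delta\varepsilon_Y,\qquad\theta=\theta_G.
\]
Explicitly, $\omega_Y(x,y)=\chi_Y(y)-\chi_Y(x)$, and on a non-degenerate $2$-simplex
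\[
\theta_Y(x,y,z)=|Y\cap\core(x,y,z)|,\quad\text{where}\quad
\core(x,y,z)=\begin{cases}\{y\}&\text{if }x\neq z,\\ \{x,y\}&\text{if }x=z.\end{cases}
\]
In particular $0\leq\theta_Y\leq2$, and $\theta\geq1$ on all non-degenerate $2$-simplices. For a non-degenerate $n$-simplex $\sigma$ and $1\leq l\leq k$, put
\[
\core_l(\sigma)=\core(x_{2l-2},x_{2l-1},x_{2l}),\qquad\core(\sigma)=\bigcup_l\core_l(\sigma).
\]
The set $\core(\sigma)$ contains all the odd vertices of $\sigma$.

\begin{definition}
A scalar $(n-1)$-cochain $q$ is \emph{$R$-admissible} if it vanishes on all simplices of diameter at most $R$, and there is a finite set $F\subseteq G$ such that it vanishes on all simplices with no vertex in $F$. A set $\Sigma$ of $n$-simplices is \emph{covered} if there is an $R$-admissible $q$ with $\delta q\geq0$ everywhere and $\delta q\geq1$ on $\Sigma$.
\end{definition}

The $R$-admissible cochains form a group. Subsets and finite unions of covered sets are covered. New covered sets are obtained as follows.

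\begin{lemma}
\label{lem:step}
Let $\Pi$ be, up to sign, a product of total degree $n$ of cochains of the form $\theta_Y$ and $\omega_Y$. Suppose that one factor is $\theta_F$ with $F$ finite, and that another is $\theta_{G\setminus Y}$ or $\omega_Y$, where $Y$ contains $B(a,R)$ for all $a\in F$. If the set $\{\Pi<0\}$ is covered, then so is $\{\Pi>0\}$.
\end{lemma}

\begin{proof}
Replace the first factor of $\Pi$ by the primitive used to define it. Since all the factors are cocycles, this gives a scalar cochain $q$ with $\delta q=\Pi$. A simplex on which $q$ does not vanish has a vertex in $F$ and a vertex outside $Y$, so $q$ is $R$-admissible. We have $|\Pi|\leq2^k$. Hence, if $q'$ covers $\{\Pi<0\}$, then $q+2^kq'$ covers $\{\Pi>0\}$.
\end{proof}

For $a\in G$, consider the non-degenerate $n$-simplices $\sigma$ with $a\in\core(\sigma)$. Among them, let
\begin{itemize}
\item $\Sigma_1(a)$ consist of those with $\core(\sigma)\not\subseteq B(a,2R)$;
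\item $\Sigma_2(a)$ consist of those with $x_{2i},x_{2j}\notin B(a,4R)$ for some $0\leq i<j\leq k$ such that $(i,j)\neq(0,k)$;
\item $\Sigma_3(a)$ consist of those with $x_0,x_n\notin B(a,18R)$.
\end{itemize}

\begin{lemma}
\label{lem:three}
For every $a\in G$, the sets $\Sigma_1(a)$, $\Sigma_2(a)$ and $\Sigma_3(a)$ are covered.
\end{lemma}

\begin{proof}
\emph{The set $\Sigma_1(a)$.} Let $\Sigma_0(a)$ be the set of non-degenerate $\sigma$ such that $a\in\core_l(\sigma)$ and $\core_m(\sigma)\not\subseteq B(a,R)$ for some $l\neq m$. Given $l\neq m$, consider the product of $k$ factors with $\theta_{\{a\}}$ in place $l$, with $\theta_{G\setminus B(a,R)}$ in place $m$, and with $\theta$ elsewhere. These products are non-negative, and on each simplex of $\Sigma_0(a)$ one of them is positive. So $\Sigma_0(a)$ is covered, by Lemma~\ref{lem:step}.

Now let $\sigma\in\Sigma_1(a)\setminus\Sigma_0(a)$, with $a\in\core_l(\sigma)$, and take $b\in\core(\sigma)\setminus B(a,2R)$. All the sets $\core_m(\sigma)$ with $m\neq l$ lie in $B(a,R)$, and so $b\in\core_l(\sigma)$. As $k\geq2$, we can pick $m\neq l$ and $a'\in\core_m(\sigma)$. Then $\rho(a',b)>R$, whence $\sigma\in\Sigma_0(a')$. Thus $\Sigma_1(a)$ is contained in the finite union of the $\Sigma_0(a')$ with $a'\in B(a,R)$.

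\smallskip
\emph{The set $\Sigma_2(a)$.} Fix $i<j$ with $(i,j)\neq(0,k)$, put $Y=B(a,4R)$, and consider
\[
-\,\theta^{\,i}\;\omega_Y\;\theta^{\,j-i-1}\;\omega_Y\;\theta^{\,k-j}.
\]
At least one of the outer powers $\theta^i$, $\theta^{k-j}$ is non-empty. Let $\Pi$ be obtained by replacing one factor of an outer power by $\theta_{B(a,2R)}$. This factor is evaluated on a triangle $(x_{2l-2},x_{2l-1},x_{2l})$, and the two factors $\omega_Y$ are evaluated on $(x_{2i},x_{2i+1})$ and $(x_{2j-1},x_{2j})$.

If $x_{2i+1}$ and $x_{2j-1}$ are both in $Y$, then the first $\omega_Y$ is non-negative and the second is non-positive, so that $\Pi(\sigma)\geq0$. Hence, if $\Pi(\sigma)<0$, then $\core(\sigma)$ contains a point outside $B(a,4R)$, as well as a point $a'\in B(a,2R)$. This gives $\sigma\in\Sigma_1(a')$. So $\{\Pi<0\}$ is covered, and by Lemma~\ref{lem:step} so is $\{\Pi>0\}$.

If $\sigma\in\Sigma_2(a)\setminus\Sigma_1(a)$, all its odd vertices lie in $B(a,2R)$, and $\Pi(\sigma)>0$ for a pair $(i,j)$ as in the definition of $\Sigma_2(a)$. Therefore $\Sigma_2(a)$ is covered.

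\smallskip
\emph{The set $\Sigma_3(a)$.} Here there is no outer factor, and we use two different radii:
\[
\Pi=-\,\omega_{B(a,10R)}\;\theta_{B(a,4R)}\;\theta^{\,k-2}\;\omega_{B(a,18R)}.
\]
The first two factors are evaluated on $(x_0,x_1)$ and $(x_1,x_2,x_3)$, and the last on $(x_{n-1},x_n)$. Suppose that $\Pi(\sigma)<0$. Then the first and last factors are both $1$ or both $-1$.

If they are both $1$, then $x_1\in B(a,10R)$ and $x_{n-1}\notin B(a,18R)$, so that $\sigma\in\Sigma_1(x_1)$.

If they are both $-1$, put $b=x_{n-1}$. We have
\[
x_0\in B(a,10R),\quad x_1\notin B(a,10R),\quad b\in B(a,18R),\quad x_n\notin B(a,18R).
\]
The set $\core(x_1,x_2,x_3)\subseteq\{x_1,x_2\}$ meets $B(a,4R)$, so $x_2\in B(a,4R)$ and $\rho(x_1,x_2)>6R$. Assume that $\sigma\notin\Sigma_1(b)$. Then $\rho(b,x_1)\leq2R$, and hence $x_2\notin B(b,4R)$. Moreover $\rho(x_0,x_n)>8R$, so one of $x_0$, $x_n$ is also outside $B(b,4R)$. Since $k\geq2$, both $(0,1)$ and $(1,k)$ are allowed pairs, and we obtain $\sigma\in\Sigma_2(b)$.

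Thus $\{\Pi<0\}$ lies in the finite union of the sets $\Sigma_1(b)\cup\Sigma_2(b)$ with $b\in B(a,18R)$. By Lemma~\ref{lem:step}, $\{\Pi>0\}$ is covered. Finally, let $\sigma\in\Sigma_3(a)$ lie neither in $\Sigma_1(a)$ nor in $\Sigma_2(a)$. Then $x_1,x_{n-1}\in B(a,2R)$, and $x_2\in B(a,4R)$ because $x_0$ is outside this ball. Hence $\Pi(\sigma)>0$.
\end{proof}

Let $W_R$ be the $G$-invariant set of those non-degenerate $n$-simplices $(x_0,\dots,x_n)$ for which the ball $B(x_1,18R)$ contains all the odd vertices, and all the even vertices except at most one.

\begin{proposition}
\label{prop:cover}
There is an $R$-admissible cochain $q_R$ such that $\delta q_R\geq0$ everywhere, and $\delta q_R(\sigma)\geq1$ for every non-degenerate $\sigma\notin W_R$ with $x_1=1$.
\end{proposition}

\begin{proof}
Such a simplex lies in $\Sigma_1(1)\cup\Sigma_2(1)\cup\Sigma_3(1)$, which is covered by Lemma~\ref{lem:three}.
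\end{proof}

\section{The cohomology monoids of even degree}
\label{sec:even}

We now add up the coboundaries of Proposition~\ref{prop:cover} over all scales and all translates.

\begin{proposition}
\label{prop:dominate}
Let $n\geq4$ be even, $v\in(S^n)^G$ and $w\in(S^{n+1})^G$. Then there is a null cocycle $P\in Z^n(G,K)$ with $v\leq P$ and $w\leq d_+P$.
\end{proposition}

\begin{proof}
The sets $W_R$ increase with $R$ and exhaust the non-degenerate $n$-simplices. Also $W_0$ is empty, because $x_0$ and $x_2$ both differ from $x_1$. So every non-degenerate $n$-simplex $\sigma$ has a \emph{level} $\lev(\sigma)$, the unique $R\geq0$ with $\sigma\in W_{R+1}\setminus W_R$.

For each $R$, put $r=18(R+1)$. In any dimension, the simplices having at most one vertex outside $B(1,5r)$ form a finite union of lines. Choose $a_R\in K$ which bounds both $v$ and $w$ on these simplices. By equivariance, $ga_R$ bounds $v$ and $w$ on the simplices having at most one vertex outside $B(g,5r)$. Define
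\begin{align*}
P(\sigma)&=\sum_{R\geq0}\ \sum_{g\in G}\delta q_R(g^{-1}\sigma)\;ga_R\ \in K,\\
Q(\sigma')&=\sum_{R\geq0}\ \sum_{g\in G}q_R(g^{-1}\sigma')\;\gamma(ga_R)\ \in K^{\gp}.
\end{align*}
These sums are finite by admissibility: only the $R$ smaller than the diameter of the simplex contribute, and for each of them only finitely many $g$. The coefficients in the first sum are natural numbers. Both $P$ and $Q$ are equivariant and normalised. Each $\delta q_R$ satisfies \eqref{eq:cocycle} in $\N$, so $P$ satisfies it in $K$. Since $\gamma P=\delta Q$, the cocycle $P$ is null.

For a non-degenerate $\sigma=(x_0,\dots,x_n)$, the term with $R=\lev(\sigma)$ and $g=x_1$ gives
\begin{equation}
\label{eq:lower}
x_1a_{\lev(\sigma)}\leq P(\sigma).
\end{equation}
As $\sigma\in W_{R+1}$, we have $v(\sigma)\leq x_1a_R$. Hence $v\leq P$.

Now let $\tau=(x_0,\dots,x_{n+1})$ be non-degenerate. Its faces $\partial_0\tau$ and $\partial_{n+1}\tau$ are non-degenerate. Let $R$ be the largest level of a non-degenerate face of $\tau$, so that all such faces are in $W_{R+1}$, and let $r=18(R+1)$. From $\partial_{n+1}\tau$ we see that $B(x_1,r)$ contains $x_1,x_3,\dots,x_{n-1}$ and at least one of $x_2,x_4$. From $\partial_0\tau$ we see that $B(x_2,r)$ contains $x_2,x_4,\dots,x_n$. Therefore $\rho(x_1,x_2)\leq2r$, and $x_1,\dots,x_n\in B(x_1,3r)$. Furthermore, one of $x_0,x_{n+1}$ lies in $B(x_2,r)$. This is clear if $x_0=x_2$, and otherwise it holds because they are even vertices of the non-degenerate face $\partial_1\tau$.

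So all the vertices of $\tau$ except at most one lie in $B(x_1,3r)\subseteq B(x_2,5r)$. It follows that $w(\tau)\leq x_1a_R$ and $w(\tau)\leq x_2a_R$. Let $\sigma$ be a face of $\tau$ of level $R$. Its vertex of index $1$ is $x_1$ or $x_2$, so $w(\tau)\leq P(\sigma)$ by \eqref{eq:lower}. Finally, $P(\sigma)$ is a summand of $d_+P(\tau)=d_-P(\tau)$.
\end{proof}

\begin{theorem}
\label{thm:even}
Let $G$ be a countable group, $K$ any $G$-semimodule and $n\geq4$ an even integer. Then $\gamma_*$ induces an isomorphism
\[
H^n(G,K)\cong H^n_{\wb}(G,K).
\]
\end{theorem}

\begin{proof}
The map $\gamma_*$ is injective by Proposition~\ref{prop:inj}, and it takes values in $H^n_{\wb}(G,K)$ by Proposition~\ref{prop:necessary}. Given a weakly bounded class $\alpha$, choose $u,v,w$ as in Proposition~\ref{prop:separate}. Apply Proposition~\ref{prop:dominate} to $v$ and to $w+d_+v+d_-v\in(S^{n+1})^G$. By Lemma~\ref{lem:absorb}, $\alpha$ is in the image of $\gamma_*$.
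\end{proof}

\section{The second cohomology monoid and Schreier extensions}
\label{sec:two}

In this section $G$ is an arbitrary group. We keep the invariant scalar cochains $\varepsilon_G$ and $\theta=\delta\varepsilon_G$, whose definition does not require countability.

\begin{lemma}
\label{lem:reverse}
Let $c\in Z^2(G,K)$, and put $\bar c(x,y,z)=c(z,y,x)$ and $D(x,y)=c(x,y,x)$. Then $\bar c$ is a cocycle and $\gamma c+\gamma\bar c=\delta\gamma D$. In particular, the image of $\gamma_*$ is a subgroup of $H^2_{\wb}(G,K)$.
\end{lemma}

\begin{proof}
Reversing a $3$-simplex exchanges its even and odd faces, so $\bar c$ satisfies \eqref{eq:cocycle}. With the non-equivariant map $b(x,y)=\gamma c(1,x,y)$ we have $\gamma c=\delta b$ and $\gamma D(x,y)=b(x,y)+b(y,x)$, which gives the formula. The last assertion follows with Proposition~\ref{prop:necessary}.
\end{proof}

When $K$ is cancellative we regard it as a subset of $K^{\gp}$, and we preorder $K^{\gp}$ by setting $a\leq b$ if $b-a\in K$. Case (2) below includes $\R_{\geq0}$ and all free commutative monoids. Its proof is a version of the extremal choice of a section used by Neumann and Reeves \cite{NR} for central extensions.

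\begin{theorem}
\label{thm:two}
The map $\gamma_*\colon H^2(G,K)\to H^2_{\wb}(G,K)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $G$ is finite;
\item $K$ is cancellative, and every non-empty subset of $K$ has a greatest lower bound in $K^{\gp}$;
\item $K$ is cancellative and finitely generated as a monoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity was proved in Section~\ref{sec:def}, so we only consider surjectivity.

(1) Every finite subset of $K$ has a $G$-invariant upper bound $a$. The cocycle $P=\theta a$ is null, and both $P$ and $d_+P$ are at least $a$ on non-degenerate simplices. So Lemma~\ref{lem:absorb} applies to every class.

(2) Let $c\in Z^2(G,K^{\gp})$ satisfy $\iota c=\delta b$, with $b\in C^1(G,\ell^\infty(G,K)^{\gp})$. Each $b(x,y)$ is a map $G\to K^{\gp}$ which is bounded below, so its values have a greatest lower bound $u(x,y)$. Choosing these for $x=1$, with $u(1,1)=0$, and translating, we may assume that $u\in C^1(G,K^{\gp})$. From $b(x,z)=b(x,y)+b(y,z)-c(x,y,z)$ we get
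\[
u(x,z)\geq u(x,y)+u(y,z)-c(x,y,z).
\]
This says that $c-\delta u$ takes its values in $K$.

(3) Let $e_1,\dots,e_s$ generate $K$. They span a rational polyhedral cone of full dimension in $K^{\gp}\otimes\R$. Let $J$ be the finite set of its facets. Each $j\in J$ determines a unique surjective homomorphism $\mu_j\colon K^{\gp}\to\Z$ which is non-negative on the cone and vanishes on the facet. The group $G$ permutes $J$, the map $\mu=(\mu_j)\colon K^{\gp}\to\Z^J$ is equivariant, and the cone is defined by $\mu\geq0$.

We need two elements of $K$. If $a\in K^{\gp}$ has $\mu(a)\geq0$, write $a=\sum t_ie_i$ in $K^{\gp}\otimes\R$ with $t_i\geq0$. Then $a-\sum\lfloor t_i\rfloor e_i$ lies in a finite subset $\Phi$ of $K^{\gp}$ which does not depend on $a$. Choose $a_0\in K$ with $a_0+\Phi\subseteq K$. Then
\begin{equation}
\label{eq:conductor}
\mu(a)\geq\mu(a_0)\ \Longrightarrow\ a\in K.
\end{equation}
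Next, let $a_1$ be the sum of the translates of $e_1+\dots+e_s$ by a set of coset representatives for the kernel of the action on $J$. Then $\mu(a_1)$ is invariant, and all its coordinates are at least $1$.

Let $c\in Z^2(G,K^{\gp})$ represent a weakly bounded class. As $\mu(K)\subseteq\N^J$, the class of $\mu c$ lies in $H^2_{\wb}(G,\N^J)$. By (2), $c'=\mu c-\delta u$ takes values in $\N^J$ for some $u\in C^1(G,\Z^J)$. Put $\lambda(x,y)=\sum_jc'_j(x,y,x)$. This is an invariant scalar cochain, and $\|c'\|_1\leq\delta\lambda$ pointwise, by Lemma~\ref{lem:reverse}.

Let $\pi$ be the orthogonal projection of $\R^J$ onto the span of the lattice $\mu(K^{\gp})$; it is equivariant. Rounding the values $\pi u(1,y)$ to this lattice, we find a constant $\kappa$ and $u'\in C^1(G,K^{\gp})$ with $\|\pi u-\mu u'\|_\infty\leq\kappa$. Since $\mu(c-\delta u')=\pi c'+\delta(\pi u-\mu u')$, all the coordinates of $\mu(c-\delta u')$ are at least $-\delta\lambda-3\kappa$. For $N\in\N$, define $t\in C^1(G,K^{\gp})$ by
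\[
t(x,y)=\big(\lambda(x,y)+N\varepsilon_G(x,y)\big)\,xa_1.
\]
Then $\mu\delta t=(\delta\lambda+N\theta)\mu(a_1)$. On non-degenerate simplices, all the coordinates of $\mu(c-\delta u'+\delta t)$ are therefore at least $N-3\kappa$. For large $N$, the cocycle $c-\delta u'+\delta t$ takes values in $K$, by \eqref{eq:conductor}.
\end{proof}

Let $K$ be cancellative, and let $K^{\gp}\to E\to G$ be a group extension inducing the given action, with $E$ written additively. We say that $E$ \emph{contains a Schreier extension with kernel $K$} if it has a submonoid whose fibre over each $g\in G$ is of the form $K+u_g$, with $u_1=0$. The $u_g$ are then representatives in the sense of \cite{Redei,AMR}.

\begin{corollary}
\label{cor:schreier}
Let $K$ be cancellative, and assume one of the hypotheses of Theorem~\ref{thm:two}. Then $E$ contains a Schreier extension with kernel $K$ if and only if its class lies in $H^2_{\wb}(G,K)$. In particular, a central extension of a finitely generated group by $\Z$ contains a Schreier extension with kernel $\N$ if and only if it is quasi-isometrically trivial.
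\end{corollary}

\begin{proof}
For a normalised section $g\mapsto u_g$, the set $\bigcup_g(K+u_g)$ is a submonoid exactly when the factor set of the section takes values in $K$. So the first assertion is Theorem~\ref{thm:two}. The second follows because quasi-isometric triviality is equivalent to weak boundedness of the class \cite[Corollary 2.5]{FS}.
\end{proof}

In contrast with Theorem~\ref{thm:even}, some hypothesis is needed in degree two.

\begin{proposition}
\label{prop:counter}
Let $G=\langle t\rangle\times\Gamma$, where $\langle t\rangle$ is infinite cyclic and $\Gamma$ is free on $s_1,s_2$. There is a cancellative $G$-semimodule $K$ for which $\gamma_*\colon H^2(G,K)\to H^2_{\wb}(G,K)$ is not surjective.
\end{proposition}

\begin{proof}
Write $x=t^{e(x)}\bar x$ with $\bar x\in\Gamma$. Let $I$ be the augmentation ideal of $\Z[\Gamma]$ with the $\ell^1$-norm, and let $x$ act on it as left multiplication by $\bar x$. Put
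\[
K=\{(m,\xi)\in\Z\oplus I:\|\xi\|\leq m\},
\]
with the trivial action on $\Z$. Then $K^{\gp}=\Z\oplus I$, and a subset of $K$ is bounded exactly when $m$ is bounded on it. Consider the cocycle
\[
c(x,y,z)=\big(0,\ (e(y)-e(x))(\bar z-\bar y)\big).
\]
For fixed $x,y$, the map $b(x,y)=c(x,y,-)$ is bounded in norm, so it is a difference of two elements of $\ell^\infty(G,K)$. Since $\delta b=\iota c$, the class of $c$ is weakly bounded.

Suppose that $f=c+\delta u$ takes values in $K$, and let $s\in\{s_1,s_2\}$. By Proposition~\ref{prop:necessary}, applied to $f$ and to $\bar f$, the elements $f(1,s,t^Ns)$ and $f(1,t^N,t^Ns)=f(t^{-N},1,s)$ stay bounded as $N\to\infty$. Let $\eta_N$ be the $I$-component of $u(1,t^N)$. The $I$-component of $f(1,t^N,t^Ns)-f(1,s,t^Ns)$ is
\[
N(s-1)+(1-s)\eta_N=(s-1)\xi_N,\qquad\text{where }\xi_N=N-\eta_N\in\Z[\Gamma].
\]
So $\|(s_1-1)\xi_N\|$ and $\|(s_2-1)\xi_N\|$ are bounded. On the other hand $\|\xi_N\|\geq N$, because $\xi_N$ has augmentation $N$. The probability measures $|\xi_N|/\|\xi_N\|$ on $\Gamma$ are thus asymptotically invariant. This is impossible, since $\Gamma$ is not amenable.
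\end{proof}

\section{Consequences and examples}

\begin{corollary}
Let $G$ be a countable group and $K$ any $G$-semimodule. Then $H^n(G,K)$ is a group for every $n\geq1$. If $G$ is finite, then $H^n(G,K)\cong H^n(G,K^{\gp})$ for every even $n\geq2$.
\end{corollary}

\begin{proof}
For odd $n$, the monoid $Z^n(G,K)$ is already a group, by Theorem~\ref{thm:odd}. For even $n\geq4$ we use Theorem~\ref{thm:even}, and for $n=2$ we use Proposition~\ref{prop:inj} and Lemma~\ref{lem:reverse}. If $G$ is finite, then $\ell^\infty(G,K)^{\gp}$ is coinduced, so every class of positive degree is weakly bounded, and Theorems~\ref{thm:even} and~\ref{thm:two} apply.
\end{proof}

For $K=\N$ and $K=\R_{\geq0}$, Theorems~\ref{thm:odd}, \ref{thm:even} and~\ref{thm:two} become a statement about ordinary cocycles.

\begin{corollary}
\label{cor:N}
Let $G$ be a countable group. In odd degree, the only non-negative normalised real cocycle on $G$ is zero. In positive even degree, an integral or real class is represented by a non-negative normalised cocycle if and only if it is weakly bounded.
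\end{corollary}

Known results on weakly bounded classes now give explicit values.

\begin{examples}
\label{ex:N}
Let $G$ be countable and $n\geq2$ even. We use the fact that an integral class is weakly bounded if and only if its real image is \cite[Lemma 2.8]{FS}.
\begin{enumerate}
\item If $G$ is amenable, an invariant mean splits $\R\to\ell^\infty(G,\R)$, so that no non-zero real class is weakly bounded. By the universal coefficient theorem,
\[
H^n(G,\N)\cong\Ker\big(H^n(G,\Z)\to H^n(G,\R)\big)\cong\mathrm{Ext}^1_{\Z}(H_{n-1}(G,\Z),\Z).
\]
In particular $H^n(\Z^d,\N)=0$ for every $d$.
\item If $G$ is hyperbolic, every real class of degree at least two is bounded \cite{Mineyev}, and hence weakly bounded. So $H^n(G,\N)\cong H^n(G,\Z)$.
\item Let $G$ be the fundamental group of a closed oriented aspherical $n$-manifold. By Poincar\'e duality, $H^n(G,\ell^\infty(G,\Z))$ is the group of coinvariants of $\ell^\infty(G,\Z)$. This is the uniformly finite homology of $G$ in degree zero, which vanishes when $G$ is not amenable \cite[Theorem 3.1]{BW}. Together with (1), this gives
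\[
H^n(G,\N)\cong\begin{cases}0&\text{if $G$ is amenable,}\\ \Z&\text{otherwise.}\end{cases}
\]
\item The classes in $H^n(G,\N)$ need not be bounded. For the product of a torus and a closed oriented surface of genus two, the generator of $H^4$ has a non-negative cocycle by (3). It has no bounded one, because the simplicial volume is zero. In degree two, a finitely presented example is provided by the weakly bounded, unbounded class of Ascari and Milizia \cite{AM}.
\end{enumerate}
\end{examples}

\appendix
\section{Monoids with finite factorisations}

The restrictions found in Section~\ref{sec:cocycles} come from simplices which return to an earlier vertex, and so from the existence of inverses. We show here that they disappear at the other extreme. Say that a monoid $M$ has \emph{finite factorisations} if each of its elements is the product of only finitely many sequences in $M\setminus\{1\}$. Examples are free monoids, free commutative monoids, and all finitely generated monoids defined by length-preserving relations.

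\begin{theorem}
If $M$ has finite factorisations, then $\gamma_*\colon H^n(M,K)\to H^n(M,K^{\gp})$ is an isomorphism for every $M$-semimodule $K$ and every $n\geq2$.
\end{theorem}

\begin{proof}
All tuples in this proof have entries in $M\setminus\{1\}$. A non-empty tuple cannot have product $1$, since it could then be repeated at will. Let $h(g)$ be the largest length of a tuple with product $g$. Then $h(gg')\geq h(g)+h(g')$, and $h(g)\geq1$ for $g\neq1$.

Let $p\geq2$ and $z\in C^p(M,K)$. Define $t$ on a $(p-1)$-tuple as the sum of the values of $z$ on the $p$-tuples with the same product. The term $d^1t$ shows that $z\leq d_-t$. Hence $\gamma_*$ is injective, by Lemma~\ref{lem:inj}. By the same observation in degree $n+1$ and Lemma~\ref{lem:absorb}, surjectivity will follow if every $v\in C^n(M,K)$ satisfies $v\leq P$ for some null cocycle $P$. To prove this, we may lift $v$ to a free $M$-semimodule mapping onto $K$. So we may assume that $K$ is cancellative.

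For elements $a_g\in K$ still to be chosen, define $Q\in C^{n-1}(M,K^{\gp})$ by
\[
Q(g_1,\dots,g_{n-1})=-\det\big(h(g_1\cdots g_i)^j\big)_{1\leq i,j\leq n-2}\;a_{g_1\cdots g_{n-1}},
\]
where the empty determinant is $1$. Let $(g_1,\dots,g_n)$ have product $g$, and put $h_i=h(g_1\cdots g_i)$. Expanding a Vandermonde determinant along its constant column gives
\[
\sum_{i=1}^{n-1}(-1)^id^iQ(g_1,\dots,g_n)=\prod_{1\leq i<j\leq n-1}(h_j-h_i)\;a_g,
\]
and the coefficient of $a_g$ is a positive integer. The two remaining terms of $\delta Q(g_1,\dots,g_n)$ involve only elements $a_{g'}$ with $h(g')<h(g)$. There are finitely many $n$-tuples with product $g$. So, by induction on $h(g)$, we can choose $a_g$ such that $\delta Q-v$ takes values in $K$ on all of them. Then $P=\delta Q$ is as required.
\end{proof}

For example, $H^2(\N^2,\N)\cong H^2(\N^2,\Z)\cong\Z$, whereas $H^2(\Z^2,\N)=0$ by Example~\ref{ex:N}(1). The cohomology monoids thus distinguish $\N^2$ from $\Z^2$, although the two have homotopy equivalent classifying spaces.

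\begin{thebibliography}{99}

\bibitem{AMR} S.~Ambra, A.~Montoli and D.~Rodelo, \emph{The direction functor for Schreier extensions of monoids}, arXiv preprint, February 2026.

\bibitem{AM} D.~Ascari and F.~Milizia, \emph{Weakly bounded cohomology classes and a counterexample to a conjecture of Gromov}, Geom. Funct. Anal. 34 (2024); arXiv:2207.03972.

\bibitem{BW} J.~Block and S.~Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. 5 (1992), 907--918.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{FS} R.~Frigerio and A.~Sisto, \emph{Central extensions and bounded cohomology}, Ann. H. Lebesgue 6 (2023); arXiv:2003.01146.

\bibitem{Gersten} S.~M.~Gersten, \emph{Bounded cocycles and combings of groups}, Internat. J. Algebra Comput. 2 (1992), 307--326.

\bibitem{Gromov} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

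\bibitem{HLS} D.~E.~Haile, R.~G.~Larson and M.~E.~Sweedler, \emph{A new invariant for $\mathbb C$ over $\mathbb R$: almost invertible cohomology theory and the classification of idempotent cohomology classes and algebras by partially ordered sets with a Galois group action}, Amer. J. Math. 105 (1983), 689--814.

\bibitem{KL} B.~Kleiner and B.~Leeb, \emph{Groups quasi-isometric to symmetric spaces}, Comm. Anal. Geom. 9 (2001), 239--260.

\bibitem{Mineyev} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001), 807--839.

\bibitem{NR} W.~D.~Neumann and L.~Reeves, \emph{Central extensions of word hyperbolic groups}, Ann. of Math. 145 (1997), 183--192.

\bibitem{P77} A.~Patchkoria, \emph{Cohomology of monoids with coefficients in semimodules}, Bull. Georgian Acad. Sci. 86 (1977), 545--548.

\bibitem{P-I} A.~Patchkoria, \emph{Cohomology monoids of monoids with coefficients in semimodules I}, J. Homotopy Relat. Struct. 9 (2014), 239--255.

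\bibitem{P-II} A.~Patchkoria, \emph{Cohomology monoids of monoids with coefficients in semimodules II}, Semigroup Forum 97 (2018), 131--153; arXiv:1703.09262.

\bibitem{Redei} L.~R\'edei, \emph{Die Verallgemeinerung der Schreierschen Erweiterungstheorie}, Acta Sci. Math. (Szeged) 14 (1952), 252--273.

\end{thebibliography}

\end{document}
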